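\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\V}{{\cal V}_n}
\newcommand{\A}{{\cal A}}
\newcommand{\D}{{\cal D}}

\begin{document}

\title{Reaching Degenerate dS Horizons with Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued, from a two-dimensional one-loop analysis, that a non-degenerate Schwarzschild-de Sitter black hole cannot evolve into the Nariai solution. Classical four-dimensional counterexamples, of finite differentiability, were recently obtained with the help of a massive scalar field. Here we prove that no matter is needed. In every dimension $d\geq4$, and for every initial mass below the maximum, we construct $C^\infty$ vacuum solutions that start with an exact Schwarzschild-de Sitter apparent horizon and, after a finite time, contain an exact Nariai region with future-complete horizons. The degenerate Schwarzschild-de Sitter solution can be reached as well, in either time orientation, and the initial black hole can be replaced by regular de Sitter centers. The mechanism is that non-spherical gravitons act as massive matter in the Jackiw-Teitelboim description. Within that description, one-loop back-reaction shifts the Nariai radius but does not obstruct the process.
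\end{abstract}

\maketitle

\section{Introduction}

Among the laws of black hole mechanics \cite{BCH}, the third has always been the least secure. In its dynamical form, it states that a non-degenerate horizon cannot be made degenerate in a finite time \cite{ISR}. Kehle and Unger disproved this for charged black holes \cite{KU}, and rotating vacuum black holes have since been taken up in \cite{CGRS,CZI}.

With a positive cosmological constant, the question arises without charge or spin. As the mass of a Schwarzschild-de Sitter (SdS) black hole grows, its horizon approaches the cosmological one \cite{GH}. At the maximal mass, one finds the degenerate SdS metric \cite{POD} and the Nariai solution \cite{NAR,GP}. Medved \cite{MED} related the nearly degenerate sector, in arbitrary dimension, to Jackiw-Teitelboim (JT) gravity. He argued that one-loop effects forbid a continuous evolution from a non-degenerate black hole to the Nariai solution, or the reverse.

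Two recent papers bear directly on this proposal. Dunajski and Szybka \cite{DS} gave numerical evidence that the degenerate SdS horizon can be reached in five-dimensional vacuum gravity; for the Nariai solution, they found a numerical $C^0$ matching. Tapia del Moral \cite{TAP} proved that, in four dimensions, a spherically symmetric scalar field can produce each of the degenerate solutions, with any finite degree of differentiability. Her Nariai theorem needs a scalar of mass greater than $\sqrt\Lambda/2$, and she showed that it fails for a massless one. This leaves open whether the censorship holds in the theory from which \cite{MED} starts, namely pure gravity.

We will prove that it does not, in any dimension $d\geq4$. The argument runs as follows.\\
{\it (i)} Near the Nariai solution, a spherically symmetric vacuum is labelled by an $SO(1,2)$ vector. This vector is spacelike for a non-degenerate black hole and zero for the Nariai solution. It jumps by a spacelike amount across a massive shell.\\
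{\it (ii)} A gravitational wave in a high vector harmonic is a heavy two-dimensional field, so it can serve as such a shell.\\
{\it (iii)} The same three charges are the obstructions to gluing exact SdS data to exact Nariai data. The wave removes them, and an exact vacuum solution results.\\
{\it (iv)} The null expansions in this solution are controlled by the JT dilaton. This lets us find an earlier Cauchy surface on which the outermost apparent horizon is the non-degenerate one.\\
{\it (v)} A second wave, which need not carry a small mass, lowers the initial black hole mass to any prescribed value.

Several of the ingredients are borrowed. For de Sitter JT gravity and its charges, see \cite{MTY,CJM,HM}. That short gravitational waves behave as matter goes back to \cite{ISA,BUR}. The use of waves to remove gluing obstructions appears, near flat space, in \cite{CR,MOT}, and gluing to exact SdS ends in \cite{CP}. The importance of a mass term was shown in \cite{TAP}. Step {\it (v)} uses the parabolic method of \cite{BAR,SW}.

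Section 2 describes the fundamental theory and states our result. Section 3 carries out steps {\it (i)} and {\it (ii)} in the effective theory. Sections 4 and 5 construct the exact solutions. Section 6 discusses one-loop effects, and Section 7 sums up and lists what has not been proved.

\section{The Fundamental Theory}

We consider, for $d=n+2\geq4$, the action
\be
I={1\over16\pi l^n}\int d^{n+2}x\sqrt{-g}\,(R-2\Lambda),
\ee
and choose the unit of length so that $\Lambda=n/2$. The field equations are $E_{\mu\nu}\equiv G_{\mu\nu}+\Lambda g_{\mu\nu}=0$, or $R_{\mu\nu}=g_{\mu\nu}$. Let $\Omega$ be the metric of the unit $n$-sphere and $\V$ its volume. For a metric $g_{ab}dx^adx^b+r^2\Omega$,
\be
E_{ab}=-{n\over r}\nabla_a\nabla_br+g_{ab}\left[{n\over r}\Box r-{n(n-1)\over2r^2}\left(1-(\nabla r)^2\right)+{n\over2}\right].
\label{Eab}
\ee
By Birkhoff's theorem, a vacuum metric of this form is locally SdS or Nariai, and
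\be
(\nabla r)^2=h_\mu(r)\equiv1-{\mu\over r^{n-1}}-{r^2\over n+1},\qquad \mu={16\pi l^nM\over n\V},
\label{mass}
\ee
with constant mass $M$. For $0<M<M_0$, there are two horizons, $r_-<r_0<r_+$, where
\be
r_0^2=n-1,\qquad \mu_0={2r_0^{n-1}\over n+1},\qquad h_{\mu_0}(r)=-(r-r_0)^2+O\left((r-r_0)^3\right).
\ee

At $M=M_0$, there are three {\it degenerate solutions}. Two are the time orientations of the degenerate SdS metric: the black hole, in which $r$ decreases to the future, and the white hole. The third is the Nariai solution, the product of a sphere with metric $\gamma=r_0^2\Omega$ and the unit hyperboloid $X\cdot X=1$ in signature $(-++)$. On the universal cover of the latter,
\be
X=(\sinh t,\ \cosh t\cos x,\ \cosh t\sin x),\qquad ds^2=-dt^2+\cosh^2t\,dx^2 .
\ee

Each degenerate solution has future-complete observers whose past is bounded by two future-complete horizons of radius $r_0$. By a {\it final region}, we mean the future domain of dependence of a spherically symmetric spacelike slice that runs from one of these horizons to the other, the horizons included. In the Nariai case, an example is $t\geq t_*$, $X^1\geq X^0$, $|x|<\pi/2$.

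Our initial surface $\Sigma$ will consist of two mirror-image halves. Each is foliated by spheres $S_\rho$, $0\leq\rho\leq1$, with $S_1$ the common equator. We write $\theta_+$ and $\theta_-$ for the future null expansions of a leaf towards and away from the equator.

\medskip
\noindent{\bf Theorem.} {\it Let $n\geq2$ and $0\leq M<M_0$, and choose any of the three degenerate solutions. There are $C^\infty$ vacuum data, on $\Sigma=S^1\times S^n$ if $M>0$ and on $\Sigma=S^{n+1}$ if $M=0$, with the following properties.\\
(a) Near $S_0$, the data are exactly those of a static SdS slice of mass $M$, and $S_0$ is the bifurcation sphere of the black hole horizon. If $M=0$, then $S_0$ is a regular center of de Sitter space.\\
(b) Every leaf with $\rho>0$ has $\theta_+>0$.\\
(c) The maximal development contains, strictly to the future of $\Sigma$, a region $\D$ that is isometric to a final region of the chosen degenerate solution.\\
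(d) For some $\rho_1<1$, the leaves with $0<\rho\leq\rho_1$ have $\theta_-<0$. The event horizon $\partial J^-(\D)$ meets each half of $\Sigma$ within this untrapped zone.}
\medskip

Property (b) implies that no closed surface in the interior of a half, bounding a domain by itself or together with $S_0$, has $\theta_+\leq0$. Indeed, where such a surface touches the outermost leaf that it meets, its expansion is at least that of the leaf. So for $M>0$, the non-degenerate horizon is the outermost apparent horizon in each half. Reversing the time orientation gives transitions in the opposite direction.

Apart from standard estimates for wave and parabolic equations, the proof relies on one published result, the localized gluing theorem of Corvino and Schoen \cite{CS} and Chru\'sciel and Delay \cite{CD}. (See also Secs.~5 and 6 of \cite{CH}, which treat any spatial dimension $\geq3$.) Write $z$ for a spatial metric together with an extrinsic curvature, and $C(z)=E(\nu,\cdot)$ for the constraints, where $\nu$ is the unit normal. Let $z_0$ be smooth vacuum data on a slab ${\cal S}=[x_1,x_2]\times S^n$. The kernel ${\cal K}$ of the adjoint of $DC(z_0)$ consists of the lapses and shifts of the Killing vectors of the development \cite{MON}. Fix a bump function $\zeta(x)\geq0$ and a compact set ${\cal S}'$, both inside the slab.

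\medskip
\noindent{\bf Gluing lemma} \cite{CS,CD,CH}. {\it For each $j$, there are an integer $j'$ and a $C^{j'}$ neighborhood of $z_0$ with the following property. Every smooth $z$ in this neighborhood, with $C(z)$ supported in ${\cal S}'$, has a smooth correction $w$ that vanishes to all orders at $\partial{\cal S}$ and satisfies}
\be
C(z+w)\in\zeta{\cal K},\qquad \|w\|_{C^j}\leq{\rm const}\,\|C(z)\|_{C^{j'}} .
\ee
{\it The correction depends continuously on $z$.}
\medskip

The construction of $w$ is canonical, so it preserves a finite symmetry group shared by $z_0$ and $z$. We will use the group $\Gamma$ of sign changes of the Cartesian coordinates $y_1,\dots,y_{n+1}$ of the sphere. No non-zero rotation generator is $\Gamma$-invariant. For $\Gamma$-invariant data, $z+w$ solves the constraints as soon as the numbers
\be
I_\xi\equiv\int_{\cal S}\xi\cdot C(z+w)=\int_{\cal S}\xi\cdot C(z)+O\Big(\|w\|_{C^2}\big(\|w\|_{C^2}+\|z-z_0\|_{C^2}\big)\Big)
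\label{obs}
\ee
vanish for all $\Gamma$-invariant $\xi\in{\cal K}$. The integrals use the volume form of $z_0$, and the second form holds because $\int\xi\cdot DC(z_0)w=0$.

\section{The Effective Theory}

Let us put $r=r_0(1+\phi)$ in Eq.(\ref{Eab}) and linearize about the Nariai solution. The perturbation of $g_{ab}$ drops out, and
\be
\delta E_{ab}=n\,\tau_{ab}[\phi],\qquad \tau_{ab}[\phi]\equiv-\nabla_a\nabla_b\phi+g_{ab}(\Box\phi+\phi).
\label{JT}
\ee
The equation $\tau_{ab}[\phi]=T_{ab}$ is that of de Sitter JT gravity. Unlike \cite{MED}, we do not continue to anti-de Sitter space, since we need the causal structure.

It is useful to trade the dilaton for the vector
\be
\A=\phi X+\nabla^a\phi\,\partial_aX,\qquad\hbox{so that}\qquad \phi=\A\cdot X,\quad\partial_a\phi=\A\cdot\partial_aX .
\ee
Since $\nabla_a\nabla_bX=-g_{ab}X$ and $\tau^c{}_c=\Box\phi+2\phi$, we have
\be
\partial_b\A=(\tau^c{}_c\,g_{ab}-\tau_{ab})\,\partial^aX .
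\label{dA}
\ee
Along a spacelike curve with unit tangent $s$ and normal $\nu$, this reads
\be
\partial_s\A^J=-\tau(\nu,\xi^J),\qquad \xi^J=(\partial_sX^J)\,\nu-(\partial_\nu X^J)\,s ,
\label{flux}
\ee
where the $\xi^J$ are the three Killing vectors of dS$_2$. Hence Eq.(\ref{dA}) is integrable for any conserved source, and $\A$ is constant where the source vanishes. There, Eq.(\ref{mass}) gives, to leading order,
\be
{M-M_0\over M_0}=-{n^2-1\over2}\,\A\cdot\A .
\label{dM}
\ee
So $\A$ is spacelike for a non-degenerate black hole, null for the degenerate SdS metric and zero for the Nariai solution.

For a traceless source of positive energy, Eq.(\ref{dA}) shows that the change of $\A$ along a light ray is a sum of future null vectors. It is therefore never spacelike. This is why classical massless $s$-waves cannot lead a light ray from a non-degenerate region into a Nariai one, in agreement with \cite{TAP}. The metric, however, has massive modes of its own.

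Let $V$ be a divergence-free vector harmonic on $(S^n,\gamma)$:
\be
D^2V=-(m^2+1)V,\qquad m^2={(\ell-1)(\ell+n)\over n-1},\qquad \langle|V|^2\rangle=2n ,
\ee
where brackets denote the mean over the sphere. We can take $V$ to be $\Gamma$-invariant with $m$ arbitrarily large. To see this, note that any divergence-free field supported where all $y_i>0$ extends to an invariant one. The invariant fields thus form an infinite-dimensional space, which $D^2$ preserves, whereas each eigenspace is finite-dimensional.

Given a one-form $a$ on dS$_2$, define
\be
\hat g=g_{ab}dx^adx^b+\gamma_{AB}(dy^A+\epsilon V^Aa)(dy^B+\epsilon V^Ba).
\label{ghat}
\ee
We choose
\be
a=m^{-1}*\!d\psi,\qquad \Box\psi=m^2\psi ,
\label{KG}
\ee
so that $\nabla\cdot a=0$ and $\Box a=(m^2+1)a$. The first-order perturbation $h_{aA}=a_aV_A$ is then transverse and traceless, and it is annihilated by the full wave operator. Its contraction with the Riemann tensor of the product vanishes. It therefore solves the linearized Einstein equations ({\it cf.} \cite{KI}), and $E[\hat g]=O(\epsilon^2)$.

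We also need the mean of the second-order term. For arbitrary $g_{ab}$ and $a$, the Kaluza-Klein formula gives, with $F=da$,
\be
R[\hat g]=R[g]+R[\gamma]-{\epsilon^2\over4}|V|^2F_{ab}F^{ab}-{\epsilon^2\over4}|{\cal L}_V\gamma|^2a_ca^c .
\ee
The volume form is independent of $\epsilon$, and integration by parts gives $\langle|{\cal L}_V\gamma|^2\rangle=2m^2\langle|V|^2\rangle$. The reduced Lagrangian thus acquires the Proca term $2n\epsilon^2(-F^2/4-m^2a^2/2)$. We vary $g_{ab}$ at fixed $a$, and then insert Eq.(\ref{KG}), for which $F_{ac}F_b{}^c=-m^2\psi^2g_{ab}$ and $m^2a_aa_b=\partial_a\psi\partial_b\psi-g_{ab}(\nabla\psi)^2$. The result is
\be
\langle E_{ab}[\hat g]\rangle=-n\epsilon^2T_{ab}+O(\epsilon^3),\qquad
T_{ab}=\partial_a\psi\,\partial_b\psi-{1\over2}g_{ab}\left[(\nabla\psi)^2+m^2\psi^2\right].
\label{T}
\ee

Next, we shape $\psi$ into two shells. Fix $\beta>0$ and set
\be
P=(0,1,0),\qquad U=(\cosh\beta,0,-\sinh\beta),\qquad e_{1,2}=(-\sinh\beta,0,\pm\cosh\beta).
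\ee
Introduce boosted coordinates by
\be
X=\sinh t'\,U+\cosh t'\,(\cos x'\,P+\sin x'\,e_1).
\ee
The geodesic $x'=0$, which we call $W_1$, passes through $P$ and moves to the left. It crosses the horizon $X^1=X^0$ when $\cosh\beta\tanh t'=1$. Let $W_2$ be its image under $x\to-x$. Fix a time $t_*>\beta$ that is later than this crossing. At $t=t_*$, the two horizons lie at $x=\pm x_H$, where $\cos x_H=\tanh t_*$.

Take a smooth function $f$, supported in $[-\delta,\delta]$, with $\int f^2=1$. Put
\be
\psi_{\rm app}={\sqrt2\over m}\,\alpha\cos mt',\qquad \alpha={f(x')\over\sqrt{\cosh t'}} .
\ee
Since $2\partial_{t'}\alpha+\alpha\tanh t'=0$, we have $(\Box-m^2)\psi_{\rm app}=(\sqrt2/m)(\Box\alpha)\cos mt'$. Let $\psi_1$ be the exact solution with the same data at $t=t_*$. The energy estimate is uniform in $m$ on bounded time intervals. So $\nabla(\psi_1-\psi_{\rm app})$ and $m(\psi_1-\psi_{\rm app})$ are $O(1/m)$ in $L^2$ on each line of constant $t$. We take $a$ to be the sum of $m^{-1}*\!d\psi_1$ and its mirror image. The two approximate solutions are supported in thin tubes about $W_1$ and $W_2$.

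On a segment of constant $t$ that avoids the second tube, it follows that
\be
T=\alpha^2\,dt'^2-\alpha^2\cos(2mt')\,(g+dt'^2)+O(1/m)\quad\hbox{in }L^1 .
\ee
With this source, Eq.(\ref{dA}) becomes
\be
d\A=-f(x')^2(\cos x'\,e_1-\sin x'\,P)\,dx'-\alpha^2\,\partial_{t'}X\,\cos(2mt')\,dt'+O(1/m).
\label{dust}
\ee
The second term integrates by parts to $O(1/m)$. So $\A$ increases by nearly $e_1$ when the first tube is crossed to the left. By symmetry, it increases by nearly $e_2$ when the second tube is crossed to the right.

Now let $N=(1,1,0)$, and let $\phi$ be the solution of $\tau[\phi]=T$ that has $\A=cN$ between the tubes at $t=t_*$. The choices $c=0$, $c>0$ and $c<0$ will give the Nariai solution, the degenerate black hole and the degenerate white hole. To the left of the support of $\psi$, the vector $\A$ is a constant $\A_L$. Let $o(1)$ denote an error that is made small by first taking $\delta$ and $|c|$ small, and then $m$ large. Integrating Eq.(\ref{dust}) at $t=t_*$ gives
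\be
\A_L=e_1+o(1).
\label{AL}
\ee
Any point to the left of the first tube can be reached from the far left along a line of constant $t$ that avoids this tube. At such a point, for $t$ in a bounded range,
\be
\A=e_1+\lambda e_2+o(1),\qquad 0\leq\lambda\leq1 .
\label{Alam}
\ee
If the point is also to the left of the second tube, then $\lambda=0$ and, more precisely, $\A=\A_L+O(1/m)$.

Finally, we choose the curve that will become one half of $\Sigma$. Write $\partial_\pm$ for future null derivatives to the right and left. Consider the geodesic $t'=0$, from $Q=-e_1$ (where $x'=-\pi/2$) to $P$. Along it, with $\partial_\pm=\partial_{t'}\pm\partial_{x'}$,
\be
e_1\cdot\partial_\pm X=\pm\cos x',\qquad (e_1+\lambda e_2)\cdot\partial_+X\big|_P=1-\lambda e^{-2\beta}>0 .
\label{signs}
\ee
The last inequality persists, for all $\lambda\in[0,1]$, on a small closed neighborhood ${\cal U}$ of $P$, which we take inside $X^1>X^0$. Let ${\cal C}$ be a spacelike curve that follows the geodesic from $Q$ into ${\cal U}$, and there bends so as to end on $x=0$, along a line of constant $t$, slightly to the past of $P$.

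The coordinate $x'$ increases along ${\cal C}$ and is negative at its end, so ${\cal C}$ lies strictly to the left of $W_1$. Outside ${\cal U}$, it is spacelike to $P$ and so also lies strictly to the left of $W_2$. Since $Q$ is behind the horizon $X^1=X^0$, the curve crosses that horizon between $Q$ and ${\cal U}$. Equations (\ref{Alam}) and (\ref{signs}) now give, away from any prescribed neighborhood of $Q$,
\be
\partial_+\phi>0\quad\hbox{on }{\cal C},\qquad\quad\partial_-\phi<0\quad\hbox{on }{\cal C}\setminus{\cal U}.
\label{untr}
\ee
In words, two shells start out between the black hole horizons, pass through each other, leave a degenerate region between them, and fall through the horizons of that region.

\section{The Nearly Degenerate Solutions}

We now turn this picture into an exact solution. The parameters $\delta$, $c$ and $m$ are fixed, and the amplitude $\epsilon$ is taken small.

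First, we need a family of spherically symmetric data on the slice $t=t_*$, $|x|\leq2\pi$. Keep $g_{xx}$ and $K_{xx}$ at their Nariai values. By Eq.(\ref{Eab}), the constraints are then a regular first-order system of ordinary differential equations for $(r,\partial_sr,\partial_\nu r)$. For a small vector $A$, let $z[A]$ be the solution that starts at $x=0$ from $r_0(1+A\cdot X,\ A\cdot\partial_sX,\ A\cdot\partial_\nu X)$. It depends smoothly on $A$, reduces to the Nariai data $z_0$ at $A=0$, and linearizes to $\phi=A\cdot X$.

For the central region, we prescribe at $x=0$
\be
r=r_0(1+c\,\epsilon^2e^{-t_*}),\qquad\partial_sr=0,\qquad\partial_\nu r=-{\rm sgn}(c)\sqrt{-h_{\mu_0}(r)} .
\ee
This defines $A_c=\epsilon^2cN+O(\epsilon^4)$. The data $z[A_c]$ are even in $x$ and have mass exactly $M_0$. For $c=0$, they are Nariai data. For $c\neq0$, they are degenerate SdS data, with the time orientation set by the sign of $c$, and they cross the two future horizons at $x=\pm x_H+O(\epsilon^2)$.

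Choose a slab ${\cal S}$ about the point where $W_1$ meets $t=t_*$, with $x_2<-x_H$. Since $Q$ is spacelike to every point of $W_1$, we can also arrange that $Q$ is interior to the past domain of dependence of $x<x_1$. The slab is fixed before $\delta$, so it contains the data of $\psi_1$ in its interior. Let $\hat z$ be the data of $\hat g$, and let $\chi(x)$ equal 1 near $x_1$ and 0 near $x_2$. For $B$ in a Euclidean unit ball about $\A_L$, set
\be
z_B=\hat z+\chi\,(z[\epsilon^2B]-z_0)+(1-\chi)\,(z[A_c]-z_0).
\ee
These data are $\Gamma$-invariant, with $z_B-z_0=O(\epsilon)$. The violation $C(z_B)$ is supported in a fixed compact subset of the interior of ${\cal S}$, and is $O(\epsilon^2)$ with all derivatives. The gluing lemma thus supplies $w=O(\epsilon^2)$, in as high a $C^j$ norm as we wish.

The $\Gamma$-invariant Killing vectors of the Nariai solution are the three $\xi^J$. Let $\phi_B$ be a dilaton whose Cauchy data interpolate, with the cutoff $\chi$, between those of $B\cdot X$ and $cN\cdot X$. Equations (\ref{obs}), (\ref{JT}) and (\ref{T}) give
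\be
{I_{\xi^J}\over n\V r_0^n}=\epsilon^2\int_{x_1}^{x_2}\big(\tau[\phi_B]-T\big)(\nu,\xi^J)\,ds+O(\epsilon^3)=\epsilon^2(B-\A_L)^J+O(\epsilon^3).
\label{IB}
\ee
In the last step, we used Eq.(\ref{flux}), by which the two integrals are $B-cN$ and $\A_L-cN$. The map $B\mapsto B-I/(n\V r_0^n\epsilon^2)$ is therefore a continuous map of the ball into itself. By Brouwer's theorem, it has a fixed point $B=\A_L+O(\epsilon)$, and there all three obstructions vanish.

We extend $z_B+w$ by $z[\epsilon^2B]$ to the left and by $z[A_c]$ to the right, and reflect in $x=0$. This gives smooth vacuum data on $|x|\leq2\pi$. Let $\Sigma_*$ be the part between the two horizon spheres (for $c=0$, those at $x=\pm x_H$). The gluing has not touched it, so its future domain of dependence is an exact final region $\D$.

Next, we evolve to the past. We use the wave-map gauge with target $\hat g$, and take the initial lapse and shift from $\hat g$. The difference $g-\hat g$ obeys a quasilinear wave equation whose data and source are $O(\epsilon^2)$. By the usual energy estimates, a smooth solution exists for small $\epsilon$ on a fixed compact region containing a neighborhood of ${\cal C}$, its mirror image, and their futures up to $t=t_*$. There,
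\be
g=\hat g+\epsilon^2k ,
\ee
with $k$ bounded in $C^6$, uniformly in $\epsilon$. By uniqueness and finite propagation speed, $g$ is spherically symmetric, in these coordinates, on a fixed neighborhood of $Q$.

The Einstein equations give $\delta E[k]=-\epsilon^{-2}E[\hat g]+O(\epsilon)$. Averaging over rotations commutes with $\delta E$. Hence $\phi_\epsilon=\langle\gamma^{AB}k_{AB}\rangle/2n$ satisfies $\tau[\phi_\epsilon]=T+O(\epsilon)$. Its vector $\A$ is $cN+O(\epsilon)$ on $\Sigma_*$, so Eq.(\ref{dA}) yields
\be
\phi_\epsilon=\phi+O(\epsilon)\quad\hbox{in }C^2 .
\ee

This controls only the mean expansions, whereas we need their pointwise signs. Write the metric as $g_{ab}dx^adx^b+q_{AB}(dy^A+N^A_adx^a)(dy^B+N^B_bdx^b)$. The expansion of a coordinate sphere along its normal $\partial_a-N_a^A\partial_A$ is $H_a=\partial_a\ln\sqrt q-{\rm div}_qN_a$. The first-order term vanishes because $V$ is divergence-free, and
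\be
H_a=\epsilon^2Z_a+O(\epsilon^3),\qquad Z_a={1\over2}\partial_a(\gamma^{AB}k_{AB})-D^Ak_{aA},\qquad\langle Z_a\rangle=n\,\partial_a\phi_\epsilon .
\ee
On each sphere, let $Y_a$ be the zero-mean solution of $D^2Y_a=Z_a-\langle Z_a\rangle$. Pulling back by $x^a\to x^a+\epsilon^2Y^a$ adds $D_AY_a$ to $k_{aA}$ and leaves $k_{AB}$ unchanged, up to $O(\epsilon)$. Note that $Y=0$ near $Q$ and on $\Sigma_*$. The new coordinate spheres have, at every point,
\be
H_a=n\epsilon^2\,\partial_a\phi+O(\epsilon^3).
\label{H}
\ee

Near $Q$, the radius is $r=r_0[1+\epsilon^2\A_L\cdot X+O(\epsilon^3)]$ in $C^2$. The function $e_1\cdot X$ has a non-degenerate critical point at $Q$, with value $-1$. By Eq.(\ref{AL}), $r$ then has a critical point close to $Q$, at which $r<r_0$. Birkhoff's theorem identifies it as the black hole bifurcation sphere of an exact SdS region of mass $M_1<M_0$. By Eq.(\ref{dM}),
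\be
{M_0-M_1\over M_0}={n^2-1\over2}\,\epsilon^4\left[\A_L\cdot\A_L+O(\epsilon)\right].
\label{M1}
\ee

We adjust ${\cal C}$ slightly near $Q$, so that it begins as a radial geodesic from this bifurcation sphere. The initial piece is then a static slice, on which $\theta_+>0>\theta_-$ away from the bifurcation sphere. On the rest of ${\cal C}$, Eqs.(\ref{untr}) and (\ref{H}) give $\theta_+>0$, and also $\theta_-<0$ outside ${\cal U}$. Let $\Sigma$ be ${\cal C}\times S^n$ together with its mirror image. A static slice is symmetric about its bifurcation sphere, so the two ends can be identified smoothly.

Finally, $g$ is within $O(\epsilon)$ of the product metric. Every causal curve therefore has $\cosh t\,|dx/dt|\leq1+O(\epsilon)$, and curves at fixed angles are timelike up to a speed $1-O(\epsilon)$. For $t\leq t_*$, we have $J^-(\D)=J^-(\Sigma_*)$, and its boundary lies within $O(\epsilon)$ of $X^1=X^0$. Thus $\D$ is in the future domain of dependence of $\Sigma$, and its event horizon meets $\Sigma$ between $Q$ and ${\cal U}$, where the leaves are untrapped. This proves the theorem for $M=M_1$.

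We also see that $\A=\A_L+O(1/m)$ on all of ${\cal C}\setminus{\cal U}$. From $S_0$ to beyond the event horizon, the areas and expansions of the leaves thus agree with those of the black hole of mass $M_1$, up to errors that can be made an arbitrarily small fraction of $\epsilon^2$. In this sense, the horizon that ends up degenerate starts out in the static patch of that black hole.

\section{Arbitrary Initial Mass}

Given $M\in[0,M_0)$, we use Eq.(\ref{M1}) to fix $\epsilon$ so that $M_1>M$. Let $\mu<\mu_1$ be the corresponding parameters. Choose radii $r_-(M_1)<r_a<r_b<r_c$ in the exactly static piece of $\Sigma$. We will replace the data inside $r_c$.

On $r_a\leq r\leq r_c$, consider time-symmetric data with the metric
\be
u^2dr^2+r^2\Omega_r,\qquad\Omega_r=\Omega\,e^{\Theta(r)},
\ee
where $\Theta$ is symmetric and traceless. The volume form of $\Omega_r$ is that of $\Omega$. The spheres have mean curvature $H=n/(ru)>0$, and the square of their second fundamental form is $|{\rm II}|^2=u^{-2}(n/r^2+|\sigma|^2)$, where $\sigma={1\over2}\Omega_r^{-1}\partial_r\Omega_r$. The scalar curvature is
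\be
R={R[\Omega_r]\over r^2}-{2\Delta_ru\over r^2u}-{2\over u}\partial_rH-H^2-|{\rm II}|^2 ,
\ee
with $\Delta_r$ the Laplacian of $\Omega_r$. The only constraint, $R=n$, is therefore the parabolic equation \cite{BAR,SW}
\be
2nr\,\partial_ru=2u^2\Delta_ru+\left[n(n-1)+r^2|\sigma|^2\right]u-\left(R[\Omega_r]-nr^2\right)u^3 .
\label{par}
\ee

Let $b(r)$ be smooth and supported in $(r_a,r_b)$, with $\int b^2=1$. For a parameter $q$ near $\mu_1$, define
\be
\mu_q(r)=\mu+(q-\mu)\int_{r_a}^rb^2,\qquad u_q=h_{\mu_q(r)}(r)^{-1/2},\qquad p=b\,u_q\sqrt{n(q-\mu)\over r^n}\,.
\ee
Direct substitution shows that $u_q$ solves Eq.(\ref{par}) with $\Omega_r$ replaced by $\Omega$ and $|\sigma|^2$ by $p^2$.

This source can be imitated by a wave. For $i=1,2$, the traceless part of $dy_i\otimes dy_i$ is $\Gamma$-invariant, and it vanishes only at the two poles of the $y_i$ axis. Multiplying both by one positive function, we obtain invariant traceless tensors with $|\Theta_1|^2+|\Theta_2|^2=8$. Take
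\be
\Theta={p(r)\over\omega}\left(\Theta_1\sin\omega r+\Theta_2\cos\omega r\right).
\ee
Then $\Omega_r-\Omega=O(1/\omega)$ and $|\sigma|^2={1\over4}p^2|\Theta_1\cos\omega r-\Theta_2\sin\omega r|^2+O(1/\omega)$. Consequently,
\be
J\equiv{1\over2n}\int_{r_a}^r\left(|\sigma|^2-p^2\right)r\,dr=O(1/\omega).
\ee
These estimates hold with any number of angular derivatives, uniformly in $r$ and $q$.

We solve Eq.(\ref{par}) with $u(r_a)=u_q(r_a)$. The function $e^{-J}u$ obeys a parabolic equation whose coefficients differ by $O(1/\omega)$, in the same norms, from those of the equation for $u_q$. Sobolev energy estimates on the sphere and Gronwall's inequality then show that, for large $\omega$, a smooth positive solution exists up to $r_c$. It depends continuously on $q$, and $u-u_q=O(1/\omega)$ with all angular derivatives. For $r\geq r_b$, where $\Theta=0$, the equation itself extends this bound to radial derivatives. Near $r_a$, uniqueness gives exactly the static slice of mass $M$.

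It remains to join these data to the static slice of mass $M_1$. We interpolate with a cutoff on the slab $r_b\leq r\leq r_c$, and apply the gluing lemma with that static slice as $z_0$. The only $\Gamma$-invariant Killing vector is now the static one, with lapse $\sqrt{h_{\mu_1}}$. A spherical metric with mass function $\mu(r)$ has $2E(\nu,\nu)=R-n=n\mu'(r)/r^n$. So Eq.(\ref{obs}) becomes
\be
I={n\V\over2}(\mu_1-q)+O\left((\mu_1-q)^2\right)+O(1/\omega).
\ee
Take a short interval of $q$ about $\mu_1$, and then $\omega$ large. The continuous function $I$ has opposite signs at the two ends, so it has a zero, at which the constraints hold exactly. On the slab, the data are as close as we like to the static ones, so $\theta_+>0>\theta_-$. For $r\leq r_b$, the same follows from $\theta_\pm=\pm H$.

We continue inward from $r_a$ along the static slice of mass $M$, down to $r_-(M)$ or, if $M=0$, to the center. The mirror half is treated in the same way. These changes lie outside $J^-(\D)$, so $\D$ and its event horizon are unaffected. This completes the proof of the theorem.

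\section{Quantum Effects}

The censorship proposed in \cite{MED} was attributed to one-loop back-reaction in the effective theory. Let us therefore check whether such effects can spoil the process above.

A minimally coupled $s$-wave appears in the reduced action with the factor $r^n=r_0^n(1+n\phi+\cdots)$. The effective matter action of \cite{MED} retains the term proportional to the deviation of the dilaton, but omits the constant. The analogy with the BTZ black hole, on which that argument rests, depends on this omission. Near degeneracy, however, $|\phi|\ll1$ and the constant dominates. To leading order, matter consists of free fields on a fixed dS$_2$ \cite{MTY,HM}, and the semiclassical equation is
\be
\tau_{ab}[\Phi]=\kappa\,\langle\hat T_{ab}\rangle,\qquad\kappa={8\pi l^n\over n\V r_0^n}.
\label{semi}
\ee
Here, $r=r_0(1+\Phi)$, and the brackets now denote a renormalized expectation value. The fields may include the massless scalar of \cite{MED} and any finite number of massive modes, one of which is $\psi$.

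The process takes place in a simply connected region that embeds in the hyperboloid. We may therefore start from the Bunch-Davies vacuum (for a massless scalar, that of its derivatives). By de Sitter invariance, $\langle\hat T_{ab}\rangle=\hbar v\,g_{ab}$ in this state, for some constant $v$. Now displace the graviton mode by the classical wave of Section 3. The displacement is unitary and shifts the field by a c-number. Since the vacuum has no one-point function, the resulting coherent state has
\be
\kappa\,\langle\hat T_{ab}\rangle=\epsilon^2T_{ab}+\kappa\hbar v\,g_{ab} .
\ee
As $\tau_{ab}[1]=g_{ab}$, an exact solution of Eq.(\ref{semi}) is
\be
\Phi=\kappa\hbar v+\epsilon^2\phi .
\ee

The one-loop term merely shifts the Nariai radius. The gradient of the dilaton is unchanged, and with it the initial non-degenerate horizon and the signs in Eq.(\ref{untr}). For $c=0$, the dilaton is exactly constant in $\D$. Moreover, the displacement operator is localized in the two slabs, which are spacelike to $\D$. Every matter correlation function in $\D$ is therefore that of the Nariai vacuum. Within the effective theory, there is no one-loop censorship.

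\section{Conclusion}

We have shown that vacuum gravity with a positive cosmological constant, in any dimension $d\geq4$, has smooth solutions that pass from a non-degenerate SdS apparent horizon of any mass, or from regular centers, to an exactly degenerate final region. All three degenerate solutions can be reached. Compared with the existence theorems of \cite{TAP}, this removes the matter field and its mass threshold, the restriction to four dimensions, and the restriction to finite differentiability. It also establishes vacuum formation of the degenerate SdS horizon, for which \cite{DS} gave numerical evidence in five dimensions, and it contradicts the censorship proposed in \cite{MED}.

Some limits of the result should be kept in mind. Our gluing is spacelike, so the exact non-degenerate region lies strictly behind the final event horizon, as does the wave added in Section 5. We have not determined the global structure behind that horizon. For the degenerate black hole with a scalar field, by contrast, \cite{TAP} also excludes further event horizons and keeps the initial slice outside the black holes. Our solutions are finely tuned, and we make no claim that they are stable.

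The quantum statement concerns only the two-dimensional semiclassical theory, which is the setting of \cite{MED}. It does not cover the full higher-dimensional effective action or fluctuations of the geometry; for related work, see \cite{STW,BGGG,TW}. Finally, a Nariai observer measures a non-zero temperature. As emphasized in \cite{HOD}, what fails in such a process is the geometric form of the third law, and no system has been cooled to absolute zero.

\end{document}
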